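\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\S}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Displacing pre-Lagrangian toric fibers]{On displacing pre-Lagrangian toric fibers by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marinkovi\'c and Pabiniak proved that all pre-Lagrangian toric fibers of $\T^k\times\S^{2d+k-1}$, $k,d\geq1$, are displaceable, and that uncountably many fibers are displaceable in any compact connected contact toric manifold whose action is not free. We give short elementary proofs of both theorems. A singular orbit has less than half the ambient dimension, so general position displaces a whole neighborhood of it. In $\T^k\times\S^{2d+k-1}$ an explicit twist carries any given fiber into this neighborhood.
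\end{abstract}

\maketitle

\section{Introduction}

A basic way to measure the rigidity of a Lagrangian submanifold is to ask whether some Hamiltonian isotopy moves it off itself. A compact symplectic toric manifold always has a fiber which cannot be moved in this way \cite{EP}, while McDuff's probes \cite{McDuff} displace many others. Marinkovi\'c and Pabiniak \cite{MP} studied the same question for contact toric manifolds, whose generic orbits are pre-Lagrangian. They found that it may happen that no fiber is rigid.

\begin{theorem}[{\cite[Theorem 1.2]{MP}}]\label{main}
Let $k,d\geq1$. All pre-Lagrangian toric fibers of the contact toric manifold $\T^k\times\S^{2d+k-1}$ are displaceable.
\end{theorem}

The same holds for the spheres $\S^{2d-1}$, $d\geq2$, which form the case $k=0$ (Remark \ref{sphere}). The case $d=1$ has since been used by Hedicke and Shelukhin \cite{HS} to show that $\T^k\times\S^{k+1}$ is not orderable. The second theorem of \cite{MP} concerns arbitrary contact toric manifolds.

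\begin{theorem}[{\cite[Theorem 1.6]{MP}}]\label{nonfree}
If the torus action on a compact connected contact toric manifold is not free, then uncountably many of its pre-Lagrangian toric fibers are displaceable.
\end{theorem}

The purpose of this note is to give simpler proofs of these two results. The only earlier proofs we know are the original ones. There, Theorem \ref{main} is obtained by cutting the manifold down to a sphere in $2^k$ ways, identifying the results by their moment cones, and lifting probes from projective space. For $d=1$ one fiber is left over and is treated using lens spaces. Theorem \ref{nonfree} is then proved case by case from Lerman's classification \cite{Lerman}, using probes in orbifolds and Theorem \ref{main}.

We use none of these tools, and rely instead on two observations. First, in a contact toric manifold of dimension $2n-1$, an orbit of dimension less than $n$ is displaceable by a dimension count, and so is a neighborhood of it. This gives Theorem \ref{nonfree}. Second, displaceability is invariant under \emph{all} contactomorphisms, including those not isotopic to the identity. The twist
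\[
(\theta,x,z)\longmapsto\big(\theta,\ x+\pi|z|^2e_1,\ e^{-2\pi i\theta_1}z\big)
\]
of $T^*\T^k\times\C^d$ induces a contactomorphism of $\T^k\times\S^{2d+k-1}$ whose iterates push every fiber toward one singular orbit. This gives Theorem \ref{main} for all $k$, all $d$ and all fibers by the same argument.

Both ingredients have a history. The twist extends the map with which Eliashberg, Kim and Polterovich shrink prequantized balls in $\R^{2d}\times\S^1$ \cite[Proposition 1.24]{EKP}. On $\S^1\times\S^2$ it is a version of the contact Dehn twist studied by Gompf \cite{Gompf} and by Ding and Geiges \cite{DG}, and Gironella \cite{Gironella} studied higher-dimensional analogues. Displacement by general position is a standard transversality argument; see \cite{Gurel,RZ} for finer results of this kind. The scheme of contracting a set toward a small one also appears in \cite{HS}, where the contraction is a flow associated with an open book. Our contribution is to notice that these ingredients suffice for the two theorems. The non-displaceability propositions of \cite{MP}, which concern free actions, are not treated here.

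\medskip
{\bf Organization.} Section \ref{background} fixes the definitions, and Section \ref{method} contains the general position lemma. Theorems \ref{main} and \ref{nonfree} are proved in Sections \ref{products} and \ref{notfree}, which are independent of each other.

\section{Background on contact isotopies and toric fibers}\label{background}

\subsection{Displaceable sets.}
Let $(V,\xi=\ker\alpha)$ be a compact contact manifold without boundary, and let $R$ be the Reeb field of $\alpha$. Each smooth function $h$ on $V$ defines a contact vector field $X_h$ by
\begin{equation}\label{ham}
\alpha(X_h)=h,\qquad X_h\lrcorner\, d\alpha=dh(R)\,\alpha-dh.
\end{equation}
A set $K\subset V$ is {\bf displaceable} if $\varphi_1(K)\cap K=\emptyset$ for some contact isotopy $\{\varphi_t\}$ with $\varphi_0=\mathrm{id}$. Subsets of displaceable sets are displaceable. If $f$ is any contactomorphism and $\varphi_t$ displaces $f(K)$, then the contact isotopy $f^{-1}\varphi_tf$ displaces $K$.

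\subsection{Toric fibers.}
A {\bf contact toric manifold} is a cooriented contact manifold $V^{2n-1}$ with an effective action of $\T^n=\R^n/\Z^n$ preserving $\xi$. By averaging, we take $\alpha$ to be invariant. If $X,Y$ are vector fields generated by the action, then $[X,Y]=0$ and the functions $\alpha(X),\alpha(Y)$ are invariant. Hence $d\alpha(X,Y)=0$, that is,
\begin{equation}\label{isotropic}
d\alpha\text{ vanishes on every orbit.}
\end{equation}
So the section $\alpha$ of the symplectization lifts each free orbit to a Lagrangian submanifold, which means that free orbits are pre-Lagrangian. They are the {\bf pre-Lagrangian toric fibers}.

The name refers to the moment map $\mu_\alpha$, given by $\langle\mu_\alpha,X\rangle=\alpha(X)$. Its level sets are single orbits on $\T^k\times\S^{2d+k-1}$, and whenever $V$ is compact and connected of dimension greater than $3$ \cite{Lerman}. In dimension $3$ a level set can consist of several orbits. The proof of Theorem \ref{nonfree} in \cite{MP} then displaces single orbits, and we read the statement in the same way (see also Remark \ref{levels}).

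\section{A method for displacing}\label{method}

\begin{lemma}\label{general position}
Let $O$ be a compact submanifold of a compact contact manifold $V$, with $2\dim O<\dim V$. Then $O$ has a displaceable open neighborhood.
\end{lemma}

\begin{proof}
Every vector $w\in T_pV$ is the value of a contact vector field: in \eqref{ham}, take $h(p)=\alpha(w)$ and $dh_p=-w\lrcorner\, d\alpha$. By compactness, there are contact vector fields $X_1,\dots,X_m$ which span $T_pV$ for all $p\in O$. Denote their flows by $\varphi^i$ and put $\varphi_s=\varphi^1_{s_1}\circ\dots\circ\varphi^m_{s_m}$ for $s\in\R^m$.

If $B\subset\R^m$ is a small open ball around $0$, then $(s,p)\mapsto\varphi_s(p)$ is a submersion $B\times O\to V$. The preimage of $O$ is therefore a manifold of dimension $m+2\dim O-\dim V<m$, and its projection to $B$ has measure zero. For $s\in B$ outside this projection we have $\varphi_s(O)\cap O=\emptyset$. As $O$ is compact, also $\varphi_s(U)\cap U=\emptyset$ for some open $U\supset O$. The isotopy $t\mapsto\varphi_{ts}$ displaces $U$.
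\end{proof}

\section{Displaceability of fibers in $\T^k\times\S^{2d+k-1}$}\label{products}

Let $k,d\geq1$. On $W=\T^k\times\big((\R^k\times\C^d)\setminus\{0\}\big)$, with coordinates $(\theta,x,z)$ and $z_j=u_j+iv_j$, consider the form
\[
\lambda=\sum_{l=1}^k x_l\,d\theta_l+\frac12\sum_{j=1}^d(u_j\,dv_j-v_j\,du_j).
\]
The manifold of Theorem \ref{main} is $V=\{|x|^2+|z|^2=1\}\subset W$, with contact form $\beta=\lambda|_V$. The torus $\T^{k+d}$ translates $\theta$ and rotates each $z_j$. The toric fibers are obtained by fixing $x$ and fixing all the $|z_j|$ at positive values. In particular they are compact subsets of $\{z\neq0\}$, and this is all we shall use about them.

The scalings $\delta_s(\theta,x,z)=(\theta,sx,\sqrt s\,z)$, $s>0$, satisfy $\delta_s^*\lambda=s\lambda$. The form $\lambda$ vanishes on their orbits, and each orbit crosses $V$ exactly once, transversally. Thus, if $q\colon W\to V$ is the projection along these orbits, $q^*\beta$ is a positive multiple of $\lambda$. It follows that a diffeomorphism $F$ of $W$ which preserves $\lambda$ and commutes with the scalings induces a contactomorphism $q\circ F|_V$ of $V$.

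\begin{proof}[Proof of Theorem \ref{main}]
We show that every compact set $K\subset V\cap\{z\neq0\}$ is displaceable. Let $e_1$ be the first basis vector of $\R^k$. The orbit
\[
O=\T^k\times\{(e_1,0)\}
\]
has dimension $k$, and $2k<2k+2d-1=\dim V$. By Lemma \ref{general position} it has a displaceable open neighborhood $U$.

For $N\in\Z$ define
\[
F_N(\theta,x,z)=\big(\theta,\ x+N\pi|z|^2e_1,\ e^{-2\pi iN\theta_1}z\big).
\]
This is a diffeomorphism of $W$, with inverse $F_{-N}$, and it commutes with the scalings. It preserves $\lambda$, because the shift of $x$ adds $N\pi|z|^2d\theta_1$ to $\lambda$ and the rotation of $z$ subtracts the same term. So $f_N=q\circ F_N|_V$ is a contactomorphism of $V$. For $N>0$ we use $q=q\circ\delta_{1/N}$ to write
\[
f_N(\theta,x,z)=q\Big(\theta,\ \frac xN+\pi|z|^2e_1,\ \frac{e^{-2\pi iN\theta_1}z}{\sqrt N}\Big).
\]
As $N\to\infty$, the argument of $q$ converges uniformly on $K$ to $(\theta,\pi|z|^2e_1,0)$. Since $z\neq0$ on $K$, these limits form a compact subset of $q^{-1}(O)$, which lies in the open set $q^{-1}(U)$. Hence $f_N(K)\subset U$ for large $N$. So $f_N(K)$ is displaceable, and therefore so is $K$.
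\end{proof}

\begin{remark}
Here even Lemma \ref{general position} can be replaced by a formula. Along $O$ we have $R=\partial_{\theta_1}$, so \eqref{ham} with $h=v_1$ gives $X_h=-\partial_{u_1}$ along $O$. For small $t>0$ the flow $\varphi_t$ of $X_h$ therefore moves $O\subset\{u_1=0\}$ into $\{u_1<0\}$, and it displaces a neighborhood of $O$. Thus each fiber is displaced by a conjugate $f_N^{-1}\varphi_tf_N$ of this one flow.
\end{remark}

\begin{remark}\label{sphere}
For $\S^{2d-1}$, $d\geq2$, take for $O$ the point $(1,0,\dots,0)$. Replace the $f_N$ by the M\"obius maps, which are also used in \cite[Remark 4.2]{MP}:
\[
z\longmapsto\frac{\big(z_1+a,\ \sqrt{1-a^2}\,z_2,\ \dots,\ \sqrt{1-a^2}\,z_d\big)}{1+az_1},\qquad 0\leq a<1.
\]
They are holomorphic automorphisms of the unit ball, smooth up to the boundary, and so they preserve the complex tangencies $\xi$ of the sphere. On a toric fiber $|z_1|$ is a constant less than $1$, so the maps converge uniformly on it to $O$ as $a\to1$. By Lemma \ref{general position} the fiber is displaceable.
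\end{remark}

\section{Displaceability of fibers for non-free actions}\label{notfree}

Let $V^{2n-1}$ be a compact connected contact toric manifold. To apply Lemma \ref{general position} we need an orbit of dimension less than $n$. The next lemma provides it. It is a special case of the known connectedness of stabilizers \cite{Lerman}, and we include a direct proof.

\begin{lemma}\label{stabilizer}
Every $n$-dimensional orbit in $V$ is free.
\end{lemma}

\begin{proof}
Let $g\in\T^n$ fix a point $p$ of such an orbit $L$. The stabilizer of $p$ is finite, so $g$ has finite order. The subspace $\Lambda=T_pL\cap\xi_p$ has dimension at least $n-1$, so by \eqref{isotropic} it is Lagrangian in $(\xi_p,d\alpha)$.

The map $A=dg_p$ preserves $\xi_p$, $d\alpha_p$ and $R_p$. It fixes $\Lambda$ pointwise, because the torus is abelian. For $w\in\xi_p$ and $\ell\in\Lambda$ we get $d\alpha(Aw-w,\ell)=0$, and so $Aw-w\in\Lambda$. Thus $(A-I)^2=0$, and since $A$ has finite order, $A=I$. Now $g$ is an isometry of an invariant Riemannian metric on a connected manifold, and it fixes $p$ with $dg_p=I$. It therefore acts as the identity, and $g=1$ by effectiveness.
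\end{proof}

We also use the principal orbit theorem \cite[Theorem IV.3.1]{Bredon}: if a compact Lie group acts smoothly on a connected manifold, then there is an open dense set on which all stabilizers are conjugate. For a torus these stabilizers are equal. They fix a dense set, so for an effective action they are trivial. Hence the free orbits fill an open dense subset of $V$.

\begin{proof}[Proof of Theorem \ref{nonfree}]
An effective circle action on a circle is free, so $n\geq2$. Let $O$ be an orbit which is not free. By Lemma \ref{stabilizer} we have $2\dim O\leq2n-2<\dim V$, and Lemma \ref{general position} gives a displaceable open neighborhood $U$ of $O$.

The points whose orbit is contained in $U$ form a neighborhood of $O$, since the torus is compact. Hence the free orbits contained in $U$ fill a nonempty open set $U'$. They are all displaceable. There are uncountably many of them, since each has dimension $n<2n-1$ and thus measure zero.
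\end{proof}

\begin{remark}\label{levels}
For a suitable invariant contact form one obtains entire level sets of the moment map, also in dimension $3$. Take $p\in U'$. By \eqref{isotropic} its $n$-dimensional orbit is not tangent to $\xi$, so $\mu_\alpha(p)\neq0$. Put $M=\max_V|\mu_\alpha|$, and choose an invariant function $\rho>0$ which equals $1$ outside $U'$ and satisfies $\rho(p)|\mu_\alpha(p)|>M$. Then each level set of $\mu_{\rho\alpha}=\rho\mu_\alpha$ over a value of norm greater than $M$ lies in $U'$, so it is displaceable. Since $V$ is connected and $|\mu_{\rho\alpha}|\leq M$ on $O$, uncountably many such values are attained.
\end{remark}

\end{document}
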